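# A short proof that symplectic uniruledness is invariant under blow-up and blow-down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Ruan proved that symplectic uniruledness is invariant under blow-up and blow-down by constructing an invertible triangular correspondence between relative and absolute Gromov–Witten invariants. We give a short proof that needs no such correspondence. Among the nonzero relative invariants with a point insertion, take one of least area and then with fewest insertions. Up to a nonzero factor it equals an explicit absolute invariant, because only one term of the degeneration formula survives.

## 1. Introduction

A closed connected symplectic manifold $X$ is *uniruled* if some genus zero Gromov–Witten invariant $\langle \mathrm{pt},\alpha_1,\dots,\alpha_n\rangle^X_A$ with $A\neq0$ is nonzero.

**Theorem** (Hu–Li–Ruan [HLR]). *Let $\widetilde X$ be the blow-up of $X$ along a closed symplectic submanifold $Y$. Then $\widetilde X$ is uniruled if and only if $X$ is uniruled.*

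### Previous proofs

Let $E\subset\widetilde X$ be the exceptional divisor. The proof in [HLR] compares both $X$ and $\widetilde X$ with the pair $(\widetilde X,E)$ by the degeneration formula. Its core is a relative/absolute correspondence, extending that of Maulik–Pandharipande [MP]. Possibly disconnected relative invariants are ordered by five successive criteria, and the degeneration formula is shown to be triangular for this order. This requires an analysis of curves carrying several descendant insertions, done separately for divisors and in higher codimension. The diagonal entries are then computed by localization, using the smoothness of a compactified space of relative maps.

To my knowledge this has remained the simplest proof. McDuff [Mc2] applied the technique to one-point blow-ups. Chen–Du–Hu [CDH] extended the theorem to weighted blow-ups of orbifolds, again through a triangular correspondence. Cai [Ca] recently extended Iritani's decomposition of the quantum cohomology of a blow-up to symplectic manifolds. That much deeper comparison rests on virtual localization, quantum Riemann–Roch and shift operators, and we do not use it.

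### What is new

We keep the two degenerations of [HLR], but replace the correspondence by a single identity, formula (6) below. Two observations make this possible.

1. **Minimize the number of insertions.** For a nonzero relative invariant of least area and then fewest insertions, every term in which two insertions lie on the same piece of the curve near the centre vanishes automatically. These are the terms whose analysis makes the triangularity proof long. We never examine them, and we need no order on contact data.

2. **Use dual insertions.** For pieces with one insertion, the Euler class of a jet bundle gives insertions that are exactly dual to the contact conditions (Lemma 2). So there is no matrix to invert. The only curves to be counted are the maps $z\mapsto vz^d$, and we need neither localization nor smoothness of the compactified moduli space.

We also remove descendants by a single short induction (Lemma 1), and we use only connected invariants. No result of [HLR] is assumed.

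Several ideas are borrowed. Minimizing area is a familiar device, used for instance in [HLR, §4 and §6]. Expressing tangency through jets and $\psi$-classes appears in Gathmann [Ga], Okounkov–Pandharipande [OP] and [HLR, §7]. The relation $d\psi=h$ used in Lemma 2 is noted at the end of [HLR].

## 2. Standard background

Cohomology has real coefficients and classes are homogeneous. Odd classes are allowed, and $\pm$ denotes a Koszul sign. Curve classes are integral, dimensions are complex, and all invariants are connected and of genus zero.

We take as given the following foundations, all of which [HLR] also uses:

- deformation invariance, the degree zero formula, the divisor equation and the topological recursion relation (see [CK, Chapters 7 and 10]);
- relative invariants and the degeneration formula of Li–Ruan [LR], recalled below.

For the degeneration formula with descendants, and a critical account of its analytic foundations, see [TZ]. See [Li] for the algebraic version and [Pa] for another symplectic treatment.

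### 2.1. The cut

Let $(M,\omega)$ be a closed connected symplectic manifold. Let $\iota:S\hookrightarrow M$ be a closed connected symplectic submanifold whose normal bundle $N$ has rank $k\ge1$. Cutting $M$ along the boundary of a small tubular neighbourhood of $S$ [Le] gives a collapsing map
$$c:M\to V\cup_E P,\qquad P=\mathbb P(N\oplus\mathbb C),\quad E=\mathbb P(N),$$
where $V$ is the blow-up of $M$ along $S$. We regard $S$ also as the zero section of $P\setminus E=N$.

Let $p:V\cup_EP\to M$ be the blow-down map on $V$ and the projection to $S$ on $P$. Then $p\circ c$ is homotopic to the identity.

If $k=1$, then $(V,E)$ is deformation equivalent to $(M,S)$, and $p|_V$ is homotopic to the identity. If $k\geq2$, a class $B\in H_2(V)$ is determined by $p_*B$ and $E\cdot B$. Indeed, a class with $E\cdot B=0$ comes from $H_2(V\setminus E)\cong H_2(M\setminus S)\cong H_2(M)$.

On $P$ we use the almost complex structure defined by a unitary connection on $N$ and a compatible almost complex structure on $S$. It is standard on the fibres and makes $P\to S$ holomorphic. It is tame when the neighbourhood is small, which we may assume by deformation invariance. Let $F$ be the class of a line in a fibre.

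### 2.2. Relative invariants

Let $Z$ be $V$ or $P$. A relative stable map to $(Z,E)$ takes values in $Z$ with a possibly empty chain of $\mathbb P^1$-bundles over $E$ attached, called the *rubber levels*. It meets the divisors between levels only at nodes, with equal contact orders on the two sides. It meets the last copy of $E$ only at the relative markings, with prescribed orders $d_1,\dots,d_\ell\geq1$. Stability means that its automorphism group is finite, where automorphisms may rescale the rubber levels.

For a class $B$ with $E\cdot B=\sum d_i$ and $s$ interior markings, the moduli space is compact and has a virtual class of dimension
$$\dim Z-3+c_1(B)+s+\ell-E\cdot B. \tag{1}$$
Integration gives the invariants $\langle \xi_1,\dots,\xi_s\mid(d_1,\delta_1),\dots,(d_\ell,\delta_\ell)\rangle_B^{Z,E}$. Here $\delta_i\in H^*(E)$, $\xi_i\in H^*(Z)[\psi]$, and $\psi$ is the first Chern class of the cotangent line at the marking. All markings are ordered.

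On the open set of regular maps with smooth domain and no rubber, the virtual class is the ordinary fundamental class. Suppose a section of a complex orbibundle vanishes only in this set and is transverse there. Then its top Chern class, capped with the virtual class, is the class of its zero set.

Define the *area* of a class $B$ in $V$ or $P$ to be $\omega(p_*B)$. Classes represented by relative stable maps have the following properties.

**(A1)** *In $V$, nonzero classes have positive area, and only finitely many have area below a given bound.* Indeed, $\omega(p_*B)=\omega_V(B)+\varepsilon\,E\cdot B\ge\omega_V(B)$, where $\varepsilon>0$ is the size of the cut. Gromov compactness gives the finiteness.

**(A2)** *In $P$, the area is nonnegative, and curves of area zero lie in fibres.* This holds because $P\to S$ is holomorphic.

### 2.3. The degeneration formula

Suppose the coefficients of $\xi_1,\dots,\xi_n\in H^*(M)[\psi]$ are lifted, through $c^*$, to $V\cup_EP$. We use two kinds of lift.

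- Any class $\alpha\in H^*(M)$ has the lift $p^*\alpha$.
- A class $\iota_*\theta$, with $\theta\in H^*(S)$, also has a *local lift*, supported near $S$. It is $0$ on $V$ and $\iota_*\theta$ on $P$.

The degeneration formula states that
$$\langle\xi_1,\dots,\xi_n\rangle^M_A=\sum_\Gamma\pm\frac{\prod_e d_e}{|\mathrm{Aut}\,\Gamma|}\,\langle\Gamma\rangle. \tag{2}$$
The sum is over trees $\Gamma$ whose vertices are labelled $V$ or $P$, with the $n$ markings distributed among the vertices. Each edge $e$ joins a $V$-vertex to a $P$-vertex and has an order $d_e\ge1$. Each vertex $v$ has a curve class $A_v$, with $E\cdot A_v$ equal to the sum of the adjacent orders, and $\sum_v p_*A_v=A$. The number $\langle\Gamma\rangle$ is the product of the relative invariants of the vertices, contracted along each edge with the diagonal class of $E$.

In general the left side of (2) is summed over all classes with the same image under $c_*$. Here $c_*$ is injective, since $p\circ c\simeq\mathrm{id}$, so only $A$ occurs.

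Suppose $A\ne0$. Then *every $V$-vertex has nonzero class*: either it has an edge, so that $E\cdot A_v>0$, or it is the whole tree. We always lift $\mathrm{pt}$ to $p^*\mathrm{pt}$, which is the point class on $V$ and zero on $P$. So in any nonzero term of (2), the distinguished point insertion lies on a $V$-vertex. We call this vertex the *root*.

## 3. Removing descendants

**Lemma 1.** *If $M$ is not uniruled, then $\langle\mathrm{pt},\xi_1,\dots,\xi_n\rangle^M_A=0$ for all $A\ne0$ and all $\xi_i\in H^*(M)[\psi]$.*

*Proof.* Let $\xi_i=\psi^{a_i}\gamma_i$ and induct on $\sum a_i$. The case $\sum a_i=0$ is the hypothesis, so suppose $a_1>0$.

If $n\ge2$, the topological recursion relation writes the invariant as
$$\sum\pm\langle\psi^{a_1-1}\gamma_1,\xi_I,\phi_\mu\rangle_{A'}\,\langle\phi^\mu,\mathrm{pt},\xi_2,\xi_J\rangle_{A''}.$$
The sum is over $A'+A''=A$, over $I\sqcup J=\{3,\dots,n\}$, and over dual bases $\phi_\mu,\phi^\mu$ of $H^*(M)$. Each factor has smaller total power of $\psi$. If $A''\ne0$, the second factor vanishes by induction. If $A''=0$, it is a multiple of $\int_M\phi^\mu\,\mathrm{pt}\,\gamma_2\prod_{j\in J}\gamma_j$, so it vanishes unless $\phi^\mu$ has degree zero. In that case $\phi_\mu$ is a multiple of $\mathrm{pt}$ and $A'=A$, so the first factor vanishes by induction.

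If $n=1$, we may assume $\omega(A)>0$, since otherwise there are no curves. The divisor equation gives
$$\omega(A)\langle\mathrm{pt},\xi_1\rangle_A=\langle\mathrm{pt},\xi_1,[\omega]\rangle_A-\langle\mathrm{pt},\psi^{a_1-1}\gamma_1[\omega]\rangle_A.$$
The first term vanishes by the case $n=2$, and the second by induction. ∎

## 4. Insertions dual to contact conditions

Let $\mathcal M_{d,s}$ be the space of relative stable maps to $(P,E)$ of class $dF$, with $s$ interior markings and one relative marking $y$ of order $d$. Define $K_d(\xi_1,\dots,\xi_s)\in H^*(E)$ to be the Poincaré dual of
$$d\cdot(\mathrm{ev}_y)_*\big(\xi_1\cdots\xi_s\cap[\mathcal M_{d,s}]^{\rm vir}\big).$$
In (2), consider a $P$-vertex that is a leaf, has class $dF$ and carries $\xi_1,\dots,\xi_s$. Together with its edge factor $d$, it acts on its neighbour as the relative insertion $(d,K_d(\xi_1,\dots,\xi_s))$. We need $K_d$ only for $s\le1$.

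Let $\mathcal O(1)$ be the dual of the tautological line bundle on $P$, and let $h=c_1(\mathcal O(1)|_E)$. We suppress pullbacks from $S$. By the Leray–Hirsch theorem, each $\delta\in H^*(E)$ is uniquely of the form $\sum_{j=0}^{k-1}\theta_jh^j$ with $\theta_j\in H^*(S)$. Put $e_N(t)=t^k+c_1(N)t^{k-1}+\dots+c_k(N)$, and for $q\geq1$ define
$$T_q(\delta)=\iota_*\Big(\sum_{j=0}^{k-1}\theta_j\,(q\psi)^j\prod_{i=1}^{q-1}e_N(i\psi)\Big). \tag{3}$$
Here $\iota_*$ is applied to the coefficient of each power of $\psi$. This is an insertion on $M$, and we use the same notation for its local lift.

**Lemma 2.**

(a) *With no interior marking, $K_d(\varnothing)=1$ if $k=d=1$, and $K_d(\varnothing)=0$ otherwise.*

(b) *$K_d(p^*\alpha)=0$ for all $\alpha\in H^*(M)$.*

(c) *$K_d(T_q(\delta))=\delta$ if $d=q$, and $K_d(T_q(\delta))=0$ otherwise.*

*Proof.* By (1), the virtual dimension of $\mathcal M_{d,s}$ is $\dim E+kd+s-1$. A class of dimension greater than $\dim E$ pushes forward to zero in $E$. Also, every curve lies in a fibre, so classes pulled back from $S$ can be taken outside the pushforward. This proves (b) and the vanishing in (a). If $k=d=1$, then $\mathcal M_{1,0}\cong E$ is the regular family of fibres of $P$, which completes (a).

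For (c) we may take $\delta=\theta h^j$ with $j<k$. Let $x$ be the interior marking and $L$ its cotangent line. Write $f:C\to P$ for a relative stable map followed by the collapse of the rubber levels onto $E$.

The projection $\mathcal O(-1)\subset N\oplus\mathbb C\to N$ is a section $\sigma$ of $N\otimes\mathcal O(1)$, holomorphic on each fibre. On $P\setminus E=N$ the bundle $\mathcal O(1)$ is trivial and $\sigma(v)=v$. So $\sigma$ cuts out $S$ transversally.

Let $\mathcal J\to\mathcal M_{d,1}$ be the bundle of $(q-1)$-jets at $x$ of holomorphic sections of $f^*(N\otimes\mathcal O(1))$. It has rank $kq$ and is filtered with quotients $\mathrm{ev}_x^*(N\otimes\mathcal O(1))\otimes L^i$ for $0\le i<q$. Since $\mathcal O(1)$ is trivial near $S$,
$$c_{\rm top}(\mathcal J)=\mathrm{ev}_x^*(\iota_*1)\prod_{i=1}^{q-1}e_N(i\psi).$$
Hence, on $\mathcal M_{d,1}$,
$$T_q(\delta)=\theta\,(q\psi)^j\,c_{\rm top}(\mathcal J). \tag{4}$$

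If $d>q$, the class $\psi^jc_{\rm top}(\mathcal J)\cap[\mathcal M_{d,1}]^{\rm vir}$ has dimension $\dim E+k(d-q)-j>\dim E$. So $K_d(T_q(\delta))=0$.

Now let $d\le q$. The jet of $\sigma\circ f$ is a section of $\mathcal J$.

*Claim. This section has no zeros if $d<q$. If $d=q$, its zeros are the maps $z\mapsto vz^d$, with $0\neq v\in N$, $x=0$, $y=\infty$, smooth domain and no rubber.*

At a zero we have $f(x)\in S$, so the component $C_0$ containing $x$ is not in the rubber. Let $D$ be a connected component of $\overline{C\setminus C_0}$. It is attached at one point, where $f|_{C_0}$ meets $E$ with some order $a\geq0$.

On each irreducible component, the degree of $f$ is the total contact order with the next divisor minus that with the previous one, if any. Summing over $D$ gives
$$\deg(f|_D)+a=\begin{cases}d&\text{if } y\in D,\\0&\text{if } y\notin D.\end{cases}$$
In the second case both terms on the left vanish. Then $D$ is an unmarked tree mapped to a point outside $E$, which contradicts stability.

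So $C_0$ has exactly two special points: $x$, and either $y$ or the node leading to $y$. Place them at $0$ and $\infty$. By stability $f|_{C_0}$ is nonconstant, and it meets $E$ only at $\infty$. It is therefore a nonzero polynomial map into a fibre of $N$, of degree at most $d$, vanishing to order at least $q$ at $0$. Thus $d=q$ and $f|_{C_0}(z)=vz^d$.

Any other component now has degree zero. It is either constant, with at least three special points, or covers a fibre of a rubber level, with at least two. A tree with two markings has on average exactly two special points per component. So every other component is a cover of a rubber fibre with exactly two special points, which is a power map. Rescaling a rubber level would then give infinitely many automorphisms. Hence $C=C_0$, proving the claim.

It remains to treat $d=q$. The open set of maps with smooth domain and no rubber consists of the polynomials
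$$v_0+v_1z+\dots+v_dz^d,\qquad v_d\ne0,$$
with coefficients in a fibre of $N$, modulo rescaling of $z$. These maps are regular. Indeed, the linearized operator is an extension of the standard operators on the trivial bundle $f^*TS$ and on $f^*T\mathbb P^k(-\log\mathbb P^{k-1})=\mathcal O(d)^{\oplus k}$, and both are surjective.

On this set our section is $(v_0,\dots,v_{d-1})$, which is transverse. Its zero set $\mathcal Z$ is a copy of $E$ with isotropy group $\mathbb Z/d$, so $d\cdot(\mathrm{ev}_y)_*[\mathcal Z]=[E]$. On $\mathcal Z$ the leading coefficient $v_d$ trivializes $L^d\otimes\mathrm{ev}_y^*\mathcal O(-1)$, so $d\psi=\mathrm{ev}_y^*h$. Now (4) gives $K_d(T_d(\delta))=\theta h^j=\delta$. ∎

## 5. A minimal relative invariant is an absolute invariant

A *rooted invariant* is a relative invariant of the form
$$R=\big\langle\mathrm{pt},p^*\alpha_1,\dots,p^*\alpha_m\ \big|\ (d_1,\delta_1),\dots,(d_\ell,\delta_\ell),(1,1)^r\big\rangle^{V,E}_B, \tag{5}$$
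with $B\ne0$ and $\alpha_i\in H^*(M)$. Here $(1,1)^r$ denotes $r$ further contacts of order one carrying the unit class. We allow these only when $k=1$, so $r=0$ if $k\geq2$. The *size* of the expression (5) is $m+\ell$.

**Proposition 3.** *If some rooted invariant is nonzero, then $M$ is uniruled.*

*Proof.* Among the nonzero expressions (5), choose one whose class $B$ has least area. This is possible by (A1). Subject to that, choose it of least size. Put $A=p_*B$, which is nonzero because $\omega(A)>0$. We show that
$$\boxed{\ \big\langle\mathrm{pt},\alpha_1,\dots,\alpha_m,T_{d_1}(\delta_1),\dots,T_{d_\ell}(\delta_\ell)\big\rangle^M_A=\pm\frac{R}{r!}\ } \tag{6}$$
The proposition then follows from Lemma 1.

Apply (2) to the left side, using the lifts $p^*\alpha_i$ and the local lifts of the $T_{d_i}(\delta_i)$. Let $\Gamma$ be a tree with nonzero contribution, and let $B_0$ be the class of its root. All the $T_{d_i}(\delta_i)$ lie on $P$-vertices, so some rooted invariant of class $B_0$ is nonzero.

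*Step 1: $\Gamma$ is a star.* By the choice of $B$, the root has area at least $\omega(A)$. The areas of all vertices are nonnegative and sum to $\omega(A)$, so every other vertex has area zero. By (A1) there is no other $V$-vertex. Hence all other vertices are leaves attached to the root. By (A2) their classes are multiples of $F$, and so $p_*B_0=A$.

*Step 2: no leaf has two markings.* Up to a nonzero factor, the contribution of $\Gamma$ is a single rooted invariant of class $B_0$, with one relative insertion $(d,K_d(\cdots))$ for each leaf. By Lemma 2(a), unmarked leaves occur only when $k=1$, and they give insertions $(1,1)$. So this invariant has an expression of size
$$\#\{\alpha_i\text{ on the root}\}+\#\{\text{marked leaves}\}.$$
By minimality this number is at least $m+\ell$. But there are only $m+\ell$ markings besides the distinguished point. So every marked leaf has exactly one marking.

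*Step 3: $\Gamma$ is unique.* By Lemma 2(b), every $\alpha_i$ lies on the root. By Lemma 2(c), the leaf carrying $T_{d_i}(\delta_i)$ has order $d_i$ and gives the insertion $(d_i,\delta_i)$.

If $k\ge2$, there are no unmarked leaves. Then $E\cdot B_0=\sum d_i=E\cdot B$ and $p_*B_0=p_*B$, so $B_0=B$. If $k=1$, then $p_*B_0=p_*B$ already gives $B_0=B$, and the number of unmarked leaves is $E\cdot B-\sum d_i=r$.

So only one tree can contribute. Its automorphisms permute the $r$ unmarked leaves, and its contribution is $\pm R/r!$. ∎

*Example.* Let $S\subset\mathbb P^2$ be a conic, $H$ the hyperplane class and $B$ the class of a line. Then $T_2(1)=2H\psi+4\,\mathrm{pt}$, and $\langle\mathrm{pt},T_2(1)\rangle_B=-2+4=2$. This agrees with $\langle\mathrm{pt}\mid(2,1)\rangle_B$, the number of tangent lines to the conic through a general point.

## 6. Proof of the theorem

We may assume that $Y$ is connected, since its components can be blown up one at a time. Let $b:\widetilde X\to X$ be the blow-down map. Apply §2.1 to
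$$(M,S)=(X,Y)\qquad\text{and}\qquad(M,S)=(\widetilde X,E).$$
In both cases $(V,E)$ is $(\widetilde X,E)$ up to deformation. The map $p|_V$ is $b$ in the first case and is homotopic to the identity in the second. We show that, in both cases, $M$ is uniruled if and only if the following condition holds.

> $(*)$ Some invariant $\langle\mathrm{pt},b^*\alpha_1,\dots,b^*\alpha_m\mid(d_1,\delta_1),\dots,(d_\ell,\delta_\ell)\rangle_B^{\widetilde X,E}$, with $B\ne0$ and $\alpha_i\in H^*(X)$, is nonzero.

An invariant as in $(*)$ is a rooted invariant for both cuts. So $(*)$ implies that $X$ and $\widetilde X$ are uniruled, by Proposition 3.

Conversely, suppose that $\langle\mathrm{pt},\gamma_1,\dots,\gamma_n\rangle^M_A\neq0$ with $A\ne0$. If $M=X$, lift each $\gamma_i$ to $p^*\gamma_i$. If $M=\widetilde X$, use the standard description of the cohomology of a blow-up [Mc1, Proposition 2.4]:
$$H^*(\widetilde X)=b^*H^*(X)+\iota_*H^*(E).$$
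By multilinearity we may assume that each $\gamma_i$ lies in one of these two summands. Lift those in the first by $p^*$, and give those in the second their local lifts.

In either case, every lift restricts on $V$ to a class in $b^*H^*(X)$. Some term of (2) is nonzero, and its root gives an invariant as in $(*)$.

Thus $X$ is uniruled if and only if $(*)$ holds, and the same is true of $\widetilde X$. ∎

## References

[Ca] J. Cai, *The quartic threefold is symplectically irrational*, arXiv:2605.29143.

[CDH] B. Chen, C.-Y. Du, J. Hu, *Weighted-blowup correspondence of orbifold Gromov–Witten invariants and applications*, arXiv:1712.01478.

[CK] D. Cox, S. Katz, *Mirror Symmetry and Algebraic Geometry*, Amer. Math. Soc., 1999.

[Ga] A. Gathmann, *Absolute and relative Gromov–Witten invariants of very ample hypersurfaces*, Duke Math. J. 115 (2002), 171–203.

[HLR] J. Hu, T.-J. Li, Y. Ruan, *Birational cobordism invariance of uniruled symplectic manifolds*, Invent. Math. 172 (2008), 231–275; arXiv:math/0611592.

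[Le] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995), 247–258.

[Li] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002), 199–293.

[LR] A.-M. Li, Y. Ruan, *Symplectic surgery and Gromov–Witten invariants of Calabi–Yau 3-folds*, Invent. Math. 145 (2001), 151–218.

[Mc1] D. McDuff, *Examples of simply-connected symplectic non-Kählerian manifolds*, J. Differential Geom. 20 (1984), 267–277.

[Mc2] D. McDuff, *Hamiltonian $S^1$-manifolds are uniruled*, Duke Math. J. 146 (2009), 449–507.

[MP] D. Maulik, R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006), 887–918.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006), 517–560.

[Pa] B. Parker, *Tropical gluing formulae for Gromov–Witten invariants*, arXiv:1703.05433.

[TZ] M. F. Tehrani, A. Zinger, *On symplectic sum formulas in Gromov–Witten theory*, arXiv:1404.1898.
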